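# Non-split links in graphs embedded in arbitrary 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flapan, Howards, Lawrence and Mellor proved that the Petersen family characterizes intrinsic linking in every 3-manifold, using a definition under which a single non-contractible cycle counts as linking. We determine exactly when the characterization holds if a non-split link is required. It does so if and only if the manifold contains no non-separating sphere, no projective plane, and no punctured lens space L(p,q) with p ≡ 2 (mod 4). We decide the question for each of the seven Petersen family graphs in every 3-manifold. We also show that every embedding of K₇ in any 3-manifold contains two disjoint cycles, neither of which is contractible in the complement of the other.

## 1. Introduction

We work in the PL category. Manifolds are connected, and may be non-compact, be non-orientable, or have boundary. Graphs are finite and are embedded in the interior. A *link* of a graph is an unordered pair of disjoint cycles. A loop is *essential* if it is not null-homotopic.

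### Previous results

Conway and Gordon [2] and Sachs [12] proved that every embedding of K₆ in S³ contains a non-split link. Robertson, Seymour and Thomas [11] proved that a graph has this property if and only if it has a minor in the *Petersen family*. This family of seven graphs includes K₆, K₃,₃,₁, the Petersen graph, and the graph K₄,₄⁻ obtained by deleting an edge from K₄,₄.

Flapan, Howards, Lawrence and Mellor [4, Theorem 1] extended the characterization to every 3-manifold M. They call an embedding linked unless every cycle bounds a disc and disjoint cycles bound disjoint discs. Thus their theorem gives no information about an embedding that has an essential cycle.

Bustamante, Federman, Foisy, Kozai, Matthews, McNamara, Stark and Trickey [1] studied ℝP³ with a definition that allows an essential cycle to be unlinked from another cycle. They showed that K₄,₄⁻ and K₇ (even with two edges deleted) are intrinsically linked in ℝP³. The other six Petersen family graphs are not, because they embed in ℝP². To my knowledge, the corresponding problem for general M has remained open.

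### New results

A link J ∪ K in M is:

- *disc-split* if one component bounds an embedded disc disjoint from the other;
- *split* if a separating 2-sphere has J on one side and K on the other;
- *homotopically split* if it can be deformed to a split link through pairs of loops with disjoint images. Each loop may cross itself.

Each condition implies the next. A graph is **strongly linked in M** if every embedding in M contains a link that is not homotopically split. It is **linkless in M** if it has an embedding in M all of whose links are disc-split.

We divide 3-manifolds into three types.

- **Type III:** M contains a non-separating 2-sphere.
- **Type II:** M is not of type III, and contains a projective plane or a punctured lens space L(p,q) with p ≡ 2 (mod 4).
- **Type I:** all other M.

**Theorem 1.** *Let M be a 3-manifold.*

1. *If M has type I, all seven Petersen family graphs are strongly linked in M.*
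2. *If M has type II, then K₄,₄⁻ is strongly linked in M and the other six are linkless in M.*
3. *If M has type III, all seven are linkless in M.*

**Corollary 2.** *The following are equivalent for a 3-manifold M.*

- (a) *The graphs all of whose embeddings in M contain a non-split link are exactly the graphs with a Petersen family minor.*
- (b) *Every embedding of K₆ in M contains a non-split link.*
- (c) *M has type I.*

**Theorem 3.** *Every embedding of K₇ in any 3-manifold contains a link in which neither component is null-homotopic in the complement of the other.*

By Theorem 1, K₇ cannot be replaced by K₆ in Theorem 3.

Every aspherical 3-manifold has type I. A closed orientable 3-manifold has type I exactly when it has no summand S¹×S² or L(4k+2,q). For example, K₆ is strongly linked in the 3-torus, in every hyperbolic 3-manifold, and in L(4,1). It is linkless in L(6,1), although L(6,1) contains no projective plane.

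Corollary 2 implies Theorem 1 of [4]. Indeed, an embedding that is unlinked in their sense lifts to the universal cover with all links split, and the universal cover has type I. We do not address their theorem on knotting, or the full list of forbidden minors in types II and III.

### Sources of the methods

The parity argument builds on [2, 12, 4], and the use of ΔY moves on [9]. Lemma 7 is in the spirit of the Lovász–Slilaty theory of signed graphs without two disjoint negative cycles [13]. The lens space construction uses van Kampen's finger moves [15], commutators of meridians as in Milnor [7], and variants of the delta move of Matveev [6] and Murakami–Nakanishi [10]. The idea of altering one link of a spatial graph at a time by such moves comes from Taniyama and Yasuhara [14].

## 2. Preliminaries

We use the following known results.

**(Q1)** [2, 12] For every embedding of K₆ or K₃,₃,₁ in S³, the sum of the linking numbers of all links is odd.

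**(Q2)** [11] A graph with no Petersen family minor has an embedding in a 3-ball in which each cycle bounds a disc whose interior misses the graph. Such a graph is therefore linkless in every M.

**(Q3)** (Projective plane theorem [3], [5, Chapter 4].) If A is a proper π₁(M)-invariant subgroup of π₂(M), then some class outside A is represented by an embedded sphere, or by the double cover of an embedded two-sided projective plane.

**(Q4)** (Kneser; see [5, Chapter 3].) A compact 3-manifold with no boundary spheres and no non-separating spheres is a connected sum of irreducible manifolds.

**(Q5)** (Perelman; see [8].) A closed 3-manifold with finite fundamental group is S³/Γ for a finite group Γ ⊂ SO(4) acting freely.

A *ΔY move* deletes the edges of a triangle and joins its vertices to a new vertex. We use these standard facts about the Petersen family:

- All its members have 15 edges and arise from K₆ or K₃,₃,₁ by ΔY moves.
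- K₄,₄⁻ arises from K₆ by ΔY moves on two disjoint triangles.
- The Petersen graph arises by ΔY moves from every member other than K₄,₄⁻.

**Lemma 4.** *Let G′ arise from G by a ΔY move on a triangle Δ. Every embedding of G′ in M gives an embedding of G in which Δ bounds a disc with interior disjoint from the graph, and every link not having Δ as a component is isotopic to a link of G′.*

*Proof.* Thicken the Y to a disc D that meets the graph only in the Y and has the three ends of the Y on its boundary. Replace the Y by ∂D. At most one component of a link uses edges of Δ. If it uses one or two such edges, isotope them across D to the path in the Y with the same ends. This isotopy misses the rest of the link. ∎

Consequently, if G is strongly linked in M, so is G′. If G′ is linkless in M, so is G.

Deleting or contracting edges of an embedded graph creates no new isotopy classes of links. So a graph with a strongly linked minor is strongly linked. With (Q2), this shows that **Theorem 1 implies Corollary 2**.

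## 3. A parity invariant

In this section M has no non-separating sphere. In Sections 3–5, all intersection numbers are taken mod 2.

Every map S² → M has intersection number zero with every loop. Indeed, the classes with this property form a π₁-invariant subgroup of π₂(M). This subgroup contains all embedded spheres, since they separate, and all double covers of projective planes. By (Q3) it is all of π₂(M).

Let J and K be loops with disjoint images, at least one of them null-homotopic. If J bounds a singular disc D, put

$$\operatorname{lk}(J,K)=D\cdot K\in\mathbb Z/2,$$

and define lk symmetrically if K bounds a singular disc. By the preceding paragraph, the choice of disc does not matter. If both loops bound discs, the two definitions agree, because the intersection of two generic discs is parametrized by a compact 1-manifold, which has an even number of endpoints. In a generic homotopy, lk changes exactly when J crosses K.

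Let G be K₆ or K₃,₃,₁. Call a map f: G → M *admissible* if every link has a null-homotopic component. For a generic admissible map put

$$\omega(f)=\sum_{\{J,K\}}\operatorname{lk}(fJ,fK),$$

where the sum is over all links. In both graphs, any two disjoint edges lie in opposite components of exactly two links. Hence crossing changes preserve ω, and **ω depends only on the homotopy class of f**.

**Lemma 5.** *Let T be a set of pairwise adjacent edges of G, possibly empty. If f sends every cycle of G − T to a null-homotopic loop, then ω(f) = 1.*

*Proof.* Homotope f to an embedding with G − T inside a ball B. Every link has a component that avoids T, and this component bounds a singular disc in B. So all the linking numbers can be computed inside B.

Put B in S³, and replace the arcs of the graph outside B by disjoint arcs in S³ − B with the same ends. The linking numbers are unchanged, so (Q1) applies. ∎

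**Lemma 6.** *If some admissible map K₃,₃,₁ → M has ω = 0, then so does some admissible map K₆ → M.*

*Proof.* Write the parts as {v}, {a₁,a₂,a₃} and {b₁,b₂,b₃}. Each of the nine links consists of a triangle vaᵢbⱼ and the complementary square.

If all nine triangles are essential, then all squares of K₃,₃, and hence all its cycles, are null-homotopic. Lemma 5, with T the set of edges at v, then gives ω = 1.

So we may assume that va₁b₁ is null-homotopic. Homotope the map to an embedding in which this triangle bounds a disc with interior disjoint from the graph. Its link has lk = 0. Replace the triangle by a Y in the disc, with centre c. Now a₁ and b₁ have degree three. Replace their Y's by triangles as in Lemma 4. This gives an embedded K₆ on v, c, a₂, a₃, b₂, b₃.

The two links containing ca₂a₃ or cb₂b₃ are disc-split. The other eight contain a triangle vaᵢbⱼ, vcaᵢ or vcbⱼ, with i,j ∈ {2,3}. They are isotopic to the original links containing vaᵢbⱼ, vb₁aᵢ and va₁bⱼ, respectively. So the new embedding is admissible and has the same ω. ∎

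Given a map of a graph to M, choose paths from a base point to the images of the vertices. Each oriented edge xy then has a *label* g(xy) ∈ π₁(M). The labels determine the map up to homotopy.

Call f: K₆ → M *projective* if the vertices can be named v and j ∈ ℤ/5, and the paths chosen, so that the five edges {j,j+1} carry one and the same label t of order two, and all other labels are trivial. Complementary triangles together contain an odd number of these five edges. So **every link of a projective map has exactly one essential component**.

**Lemma 7.** *An admissible map f: K₆ → M with ω(f) = 0 is projective.*

*Proof.* At least ten of the twenty triangles are null-homotopic, so some vertex v lies in at least five null-homotopic triangles. Choose the paths so that all edges at v have trivial label. Let T be the set of edges of K₅ = K₆ − v with non-trivial label. Then |T| ≤ 5.

If xy ∈ T, then vxy is essential, so the complementary triangle is null-homotopic. That triangle cannot have exactly one edge in T. Its three edges are precisely the edges of K₅ disjoint from xy.

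Form a graph on the edges of K₅ by joining disjoint edges. This is the Petersen graph, which has girth five. The subgraph induced by T has no vertex of degree one, and by Lemma 5 it has an edge. It therefore contains a cycle, and so is a 5-cycle. Up to renaming, that cycle is 01, 23, 40, 12, 34. Thus T consists of the edges {j,j+1}.

Each triangle {j,j+1,j+2} is complementary to an essential triangle. Hence g(j,j+1)g(j+1,j+2) = 1 for all j. Since five is odd, all five labels are equal and have order two. ∎

## 4. Irreducible manifolds

**Proposition 8.** *Let M be compact and irreducible. If some admissible map of K₆ or K₃,₃,₁ to M has ω = 0, then M has type II.*

*Proof.* By Lemmas 6 and 7, there is a projective map f: K₆ → M with ω(f) = 0. In particular π₁(M) has an element of order two.

Assume that M contains no projective plane. Then π₂(M) = 0 by (Q3). If the universal cover were not closed, it would be contractible, and π₁(M) would be torsion-free. So M is closed with finite fundamental group, and M = S³/Γ by (Q5).

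The only orthogonal involution acting freely on S³ is −I, so t = −I. The group H = Γ/{±I} acts freely on ℝP³ with quotient M. We claim that

$$\omega(f)\equiv |H|-1 \pmod 2. \tag{1}$$

*A model for f.* Take the regular icosahedral triangulation of a great sphere S² ⊂ S³, with two vertices at the poles. The other ten vertices form a zigzag z₀,…,z₉ across the equator, with zⱼ₊₅ = −zⱼ. The antipodal quotient is a triangulation of ℝP² with 1-skeleton K₆. Its faces are {v,j,j+2} and {j,j+1,j+2}, where v is the image of the poles and j is the image of zⱼ.

The composite K₆ ⊂ ℝP³ → M has the same labels as f, so it is homotopic to f. Perturb ℝP² so that the H-translates of K₆ are disjoint. For a face σ, let K_σ be the complementary triangle. For h ∈ H put

$$a(h)=\sum_\sigma \sigma\cdot hK_\sigma .$$

Lifting intersections from M to ℝP³ gives ω(f) = Σₕ a(h). Clearly a(1) = 0.

*We have a(h) = a(h⁻¹).* Consider the mod 2 chain

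$$Z=\sum_\sigma(\sigma\times K_\sigma+K_\sigma\times\sigma)$$

in ℝP³ × ℝP³. It is a cycle, since each ordered pair of disjoint edges occurs twice in its boundary. It misses the diagonal. As SO(4) is connected, (1×h)Z is homologous to Z, so its intersection number with the diagonal is zero. That number is

$$\sum_\sigma(\sigma\cdot hK_\sigma+K_\sigma\cdot h\sigma)=a(h)+a(h^{-1}).$$

*If h has order two, then a(h) = 1.* Here a(h) = a(1) + a(h) is the invariant ω of the map K₆ → ℝP³/⟨h⟩. By homotopy invariance, we may compute it with any convenient position of the icosahedron.

A lift of h to Γ is not ±I, so it is not an involution. Its square is therefore −I. Identify ℝ⁴ isometrically with ℂ² so that this lift is multiplication by i. Take S² = S³ ∩ (ℂ×ℝ), with equator in ℂ×0.

The planes ℝP² and hℝP² meet transversely along the image of the equator. Parametrize this circle by ℝ/ℤ so that the edge {j,j+1} crosses it at j/5. No other edges meet it. The face {j,j+1,j+2} meets it in [j/5,(j+1)/5], and h acts on it by translation by 1/2.

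Thus hK₆ meets ℝP² transversely in five points. The point j/5 + 1/2 lies on h{j,j+1} and in the interior of the face {j+2,j+3,j+4}. The triangle complementary to this face is {v,j,j+1}, which contains the edge {j,j+1}. So all five points contribute, and a(h) = 1.

It follows that ω(f) is the number of involutions in H, mod 2. Pairing elements with their inverses gives (1).

Since ω(f) = 0, the order of H is odd. The two projections of H ⊂ SO(4)/{±I} = SO(3)×SO(3) have odd order, so they are cyclic. Hence Γ lies in a maximal torus of SO(4). It then acts freely by rotations on a great circle, so it is cyclic. Thus M is a lens space with |π₁(M)| = 2|H| ≡ 2 (mod 4). ∎

## 5. Connected sums and the obstruction

In a reducible manifold both components of a split link can be essential. Different links may also be split by spheres that intersect. We handle this by adding linking numbers over the summands.

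Let M = M₁ # ⋯ # Mₙ, with each Mᵢ compact and irreducible. Adding a summand S³ if necessary, assume that **n is odd**.

Choose disjoint tetrahedra Bᵢ ⊂ ℝ³ ⊂ S³, with boundaries Σᵢ. Build M by replacing each Bᵢ with Nᵢ, a once-punctured copy of Mᵢ. Regard Mᵢ as the result of replacing only Bᵢ.

Choose a PL map q: M → S³ that is the identity outside the Nᵢ and on the Σᵢ, maps Nᵢ − Σᵢ into int Bᵢ, and is injective on each simplex. To construct it, triangulate Nᵢ with Σᵢ as a full subcomplex, send the other vertices to generic points of int Bᵢ, and extend linearly. Let pᵢ: M → Mᵢ be the identity on Nᵢ and q elsewhere.

Call a pair (J,K) of disjoint loops in M *good* if, for each i, at least one of pᵢJ and pᵢK is null-homotopic. For a generic good pair, qJ and qK are disjoint, and we define

$$\ell(J,K)=\sum_{i=1}^n \operatorname{lk}_{M_i}(p_iJ,p_iK).$$

**The number ℓ is invariant under homotopies that keep J and K disjoint.** Indeed, in a generic such homotopy, qJ and qK cross transversely finitely many times. Each crossing takes place inside some Bⱼ. It is a crossing of pᵢJ with pᵢK exactly for the n − 1 indices i ≠ j, and n − 1 is even. In particular, ℓ is defined for all good pairs, by perturbation.

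**Lemma 9.** *Let M = U ∪ V, where U and V are compact 3-dimensional submanifolds, possibly disconnected, meeting exactly along a finite union S of disjoint spheres in int M. Then:*

- (a) *For each i, the map pᵢ kills all loops in U or kills all loops in V.*
- (b) *ℓ(J,K) = 0 for all loops J ⊂ U − S and K ⊂ V − S.*

*Proof.* Whenever (a) holds, the definition of lk shows that ℓ is additive under products of based loops in U, and likewise in V. Make S transverse to Σ = ⋃Σᵢ. We induct on the number of circles of S ∩ Σ. Recall that every sphere in M separates.

*Suppose S ∩ Σ is empty.* Cut M along S ∪ Σ. If Mᵢ ≠ S³, the spheres of S ∪ Σ in Nᵢ bound balls in Mᵢ, and any two of these balls are nested or disjoint. Let Cᵢ be the complement of the interiors of the maximal balls. Each Cᵢ is one of the pieces of M, and all other pieces are punctured 3-spheres.

If Cᵢ ⊂ U, then pᵢ(V) lies in a disjoint union of balls. The same holds with U and V exchanged. Since (a) is trivial when Mᵢ = S³, this proves (a).

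The pieces are glued in the pattern of a tree. So the fundamental group of each component of U or V is generated by conjugates of loops in the Cᵢ that it contains. By additivity and invariance, it suffices to prove (b) for J ⊂ Cᵢ and K ⊂ Cⱼ with i ≠ j. For each k, one of pₖJ and pₖK then lies in a ball, Bᵢ or Bⱼ, that misses the other. Every term of ℓ is zero.

*Suppose S ∩ Σ is non-empty.* Take an innermost disc E ⊂ Σ, say with E ⊂ U. Transfer a thin neighbourhood of E from U to V. This gives a decomposition M = U′ ∪ V′ with fewer intersection circles, so (a) and (b) hold for it.

The disc E separates its component of U. Otherwise a loop in U − S would cross E once, and would therefore cross once the sphere formed by E and a disc in S.

So each loop in U is homotopic in U to a product of based loops, each freely homotopic in U into U′. Also V ⊂ V′. Statement (a) for (U,V) follows. Statement (b) then follows by additivity and invariance. ∎

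### Proof of the strongly linked assertions in Theorem 1

Let M have no non-separating sphere. Let G be K₆ or K₃,₃,₁, and suppose that f: G → M is an embedding all of whose links are homotopically split.

Pass to a compact connected submanifold containing the graph, the homotopies and the splitting spheres in its interior. Cap off its boundary spheres. By (Q4), the result is a connected sum M₁ # ⋯ # Mₙ as above. Each Mᵢ, minus finitely many balls, embeds in the original M. A projective plane or punctured lens space in Mᵢ can be moved off these balls. Hence if M has type I, so does each Mᵢ.

By Lemma 9 and invariance, every link of f is good and has ℓ = 0. So each pᵢf is admissible, and

$$\sum_{i=1}^n\omega(p_if)=\sum_{\{J,K\}}\ell(fJ,fK)=0.$$

As n is odd, it follows that

$$\omega(p_if)=0\quad\text{for some } i. \tag{2}$$

If M has type I, this contradicts Proposition 8. Thus K₆ and K₃,₃,₁ are strongly linked in M, and Lemma 4 gives Theorem 1(1).

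Now let M have type II, and suppose that K₄,₄⁻ has an embedding with all links homotopically split. Applying Lemma 4 twice gives such an embedding f of K₆ in which two disjoint triangles are both null-homotopic. By (2) and Lemma 7, some pᵢf is projective. But every link of a projective map has an essential component, a contradiction. So K₄,₄⁻ is strongly linked in M. ∎

## 6. Linkless embeddings

### 6.1 Non-separating spheres

Let S ⊂ M be a non-separating sphere, let G be in the Petersen family, and let e be an edge of G. Embed G − e as in (Q2), in a ball disjoint from S. Add e so that it crosses S exactly once.

Links avoiding e are disc-split. Consider a link J ∪ K with e ⊂ K. Then J bounds a disc D disjoint from S and transverse to K.

If D meets K, follow K from S to the first intersection point. Remove a small disc of D around this point. Replace it by a tube along K, capped with a punctured parallel copy of S. The new disc is embedded, misses S, and meets K in one fewer point. Repeating this shows that J ∪ K is disc-split. This proves Theorem 1(3).

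### 6.2 Projective planes

By Lemma 4, it remains to show that the Petersen graph Π is linkless in every manifold of type II.

Regard Π ⊂ ℝP² as the antipodal quotient of the dodecahedral graph $\widetilde\Pi\subset S^2$. It has six links Jₛ ∪ Kₛ, for s = 1,…,6. Here Jₛ bounds a face, and Kₛ is the image of an antipodally invariant decagon. The faces show that Π is linkless in any manifold containing a projective plane.

The remaining case follows from the next proposition, since a graph and finitely many discs miss some ball.

**Proposition 10.** *The Petersen graph is linkless in L(p,q) whenever p ≡ 2 (mod 4).*

For the rest of this section, write M = L(p,q) = S³/Γ. Then t = −I lies in Γ, and H = Γ/{±I} has odd order. We write Lk for the integer linking number in S³.

### 6.3 Local moves

A tangle with r strings in a ball is *trivial* if the pair is homeomorphic to (D², r points) × [0,1]. An *r-move* replaces a trivial r-string tangle by another r-string tangle, subject to two conditions:

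- corresponding strings have the same ends;
- after any one string is deleted from both tangles, they are isotopic relative to the boundary.

A crossing change is a 2-move.

**Lemma 11.** *Let L be a union of disjoint cycles of a graph embedded in M, and consider an r-move on L alone. Choose r distinct edges of L, with as many on each component as the move has strings on that component. Then, up to isotopy, the move can be performed on the graph, with one string in each chosen edge. Any knot or link of the graph that omits a chosen edge keeps its isotopy class.*

*Proof.* Since the tangle is trivial, its ball is a regular neighbourhood of a star with r feet on L. By an ambient isotopy preserving L, slide the feet into the interiors of the chosen edges, one in each. By general position, make the star miss the rest of the graph. Shrink the ball towards the star and perform the move. The last assertion follows from the definition of an r-move. ∎

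**Lemma 12.** *Let Π be embedded in M. Any 3-move on one of its links that involves both components can be performed on Π without changing the isotopy classes of the other five links.*

*Proof.* Write the edges of Π as aᵢaᵢ₊₁, bᵢbᵢ₊₂ and aᵢbᵢ, for i ∈ ℤ/5. The automorphism group is transitive on pentagons. So we may assume that the link consists of the a-cycle and the b-cycle, with two strings on the a-cycle.

The other five links are the complements of the perfect matchings

$$F_i=\{a_ib_i,\ a_{i+1}a_{i+2},\ a_{i+3}a_{i+4},\ b_{i+1}b_{i+3},\ b_{i+2}b_{i+4}\}.$$

We have a₀a₁ ∈ F₂ ∩ F₄, a₁a₂ ∈ F₀ ∩ F₃, and b₂b₄ ∈ F₁. Apply Lemma 11 to these three edges. ∎

**Lemma 13.** *Let J ∪ K ⊂ M be a link such that J bounds an embedded disc D and K represents t. Suppose that Lk vanishes between every component of the preimage of J and every component of the preimage of K. Then isotopies and finitely many 3-moves, each involving both components, make the link disc-split.*

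*Proof.* **First we change the homotopy class of K in M − J.** We have π₁(M − J) = Γ ∗ ℤ, where the factor Γ is π₁(M − D) and ℤ is generated by a meridian. Let N be the kernel of the projection to Γ. It is generated by the *meridians*, by which we mean all conjugates of this generator and of its inverse.

The group N is the fundamental group of the complement in S³ of the preimage of J. So N/[N,N] is the free ℤ[Γ]-module of rank one, with coordinates given by linking numbers with the lifts of J. A bar will denote the class of an element of N in this module.

Write [K] = xt with x ∈ N. A component of the preimage of K represents [K]² = x·txt⁻¹. The hypothesis therefore says that $(1+t)\bar x=0$. Since ℤ[Γ] is free over ℤ[⟨t⟩], we have $\bar x=(1-t)\bar y$ for some y ∈ N. Hence

$$y^{-1}[K]y=(y^{-1}x\,tyt^{-1})\,t\in [N,N]\,t.$$

The meridians generate N and are closed under conjugation, so their commutators generate [N,N]. Thus multiplying [K] by finitely many commutators [μ,μ′] of meridians makes it conjugate to t.

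Each such multiplication is achieved by a 3-move that fixes J. To see this, take the base point on K. Represent the paths defining μ and μ′ by embedded arcs from the base point to J, meeting only at the base point and with interiors disjoint from the link. A neighbourhood of their union contains a trivial tangle with two strings of J and one string of K.

Identify this tangle with the trivial 3-string braid. Insert the pure braid in which the J-strings stay fixed and the K-string traces [μ,μ′]. Deleting a J-string kills μ or μ′, and hence kills the commutator. Deleting the K-string also leaves the trivial braid. So this is a 3-move.

We may now assume that K is freely homotopic in M − J to a knot K₀ ⊂ M − D.

**Next we clear the disc.** A generic homotopy from K₀ to K in M − J has finitely many self-crossings. Record each by a short arc between the two strands. Carry these arcs back to K₀ along the intervening isotopies, keeping them away from earlier crossing changes by general position.

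This shows that, up to isotopy in M − J, the knot K is obtained from K₀ as follows. There are disjoint arcs α₁,…,αₘ in M − J that meet K₀ only at their ends. A thin finger of K₀ is pushed along each αⱼ and clasps K₀ at the terminal end. We may take the arcs transverse to D. Then K meets D only in two points near each point of D ∩ ⋃αⱼ.

Suppose that some αⱼ meets D, and let z be its last intersection point. Join z to J by an arc β ⊂ D that avoids all other intersection points. Delete from D a narrow neighbourhood of β containing the two points of K near z. This leaves a disc D′. Replace J by ∂D′.

This replacement takes place in a ball around β and the terminal segment of αⱼ from z. The ball contains three strings: the end of the finger, the strand that it clasps, and a piece of J. Initially they form a clasp together with a separate unknotted string, which is a trivial tangle. We check the three deletions.

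- If the J-string is deleted, nothing has changed.
- If the finger is deleted, the two J-strings are isotopic across the deleted part of D.
- If the clasped strand is deleted, retract the finger along αⱼ to just before z, in both tangles. The same isotopy of the J-string then applies.

So the replacement is a 3-move. It reduces the number of intersections of the disc with the arcs by one. After finitely many such moves, the disc misses K. ∎

### 6.4 Proof of Proposition 10

Call a map $u:\widetilde\Pi\to S^3$ *odd* if u(−x) = −u(x). It induces a map ū: Π → M, under which each Jₛ is null-homotopic and each Kₛ represents t.

Choose an oriented pentagon $\tilde J_s$ over Jₛ, and orient the decagon $\tilde K_s$ over Kₛ. When ū is an embedding, put

$$\lambda_s(h)=\operatorname{Lk}(u\tilde J_s,\ \gamma u\tilde K_s),$$

where γ ∈ Γ represents h ∈ H. This is well defined because −I preserves the oriented curve $u\tilde K_s$. Up to deck transformations, these are all the linking numbers that appear in Lemma 13 for the link ū(Jₛ ∪ Kₛ).

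Start with a small odd perturbation u of the inclusion $\widetilde\Pi\subset S^2\subset S^3$, chosen so that ū is an embedding. Then λₛ(1) = 0 for all s.

**Step 1: make every λₛ(h) zero.** Call two edges of $\widetilde\Pi$ *remote* if their images in Π are disjoint. Let u and u′ be odd maps with u(e) ∩ u′(e′) = ∅ for all remote pairs e, e′. Define

$$\Lambda(u,u')=\big(\operatorname{Lk}(u\tilde J_s,u'\tilde K_s),\ \operatorname{Lk}(u'\tilde J_s,u\tilde K_s)\big)_{s=1}^6\in\mathbb Z^{12}.$$

In a generic homotopy through pairs of odd maps, Λ changes only when u(e) crosses u′(e′) for some remote pair. The antipodal crossing occurs at the same time. Together they change Λ by ±c(e,e′). Here the vector c(e,e′) depends only on the two oriented edges, and the sign is the sign of the crossing.

Fix h ≠ 1 in H, represented by γ. Then

$$\Lambda(u,\gamma u)=(\lambda_s(h),\lambda_s(h^{-1}))_{s=1}^6,\qquad \Lambda(u,u)=0.$$

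A path from γ to I in SO(4) deforms γu to u through odd maps. So Λ(u,γu) is an integer combination of the vectors c(e,e′).

We can add either of ±c(e,e′) to Λ(u,γu) by changing the embedding. Take a generic arc in S³ from u(e) to γu(e′) and project it to M. Push a finger of the first edge along the projected arc and through the second edge, with the desired crossing sign.

Let u_τ be the lifted homotopy. At the moment of crossing we have u_τ(x) = γu_τ(y) for some x ∈ e and y ∈ e′. So for δ ∈ Γ, the pair (u_τ, δu_τ) undergoes a crossing of remote edges only if δ represents h or h⁻¹. **Since |H| is odd, h ≠ h⁻¹.** The pair (u_τ, γu_τ) therefore undergoes exactly the intended crossing and its antipodal copy.

Thus Λ(u,γu) changes by the chosen vector ±c(e,e′), while λₛ(k) is unchanged for all k ∉ {h,h⁻¹}. In particular λₛ(1) stays zero. Treating the pairs {h,h⁻¹} one at a time makes every λₛ(h) zero.

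**Step 2: make every Jₛ bound an embedded disc.** The knot ū(Jₛ) is null-homotopic, so crossing changes turn it into the boundary of an embedded disc. By Lemma 11, perform each crossing change between two adjacent edges of Jₛ.

No other face contains both edges, so the other face boundaries keep their knot types. Adjacent edges never lie in opposite components of a link, so all the numbers λ remain zero. Do this for each s.

**Step 3: split the links.** All six links now satisfy the hypotheses of Lemma 13. By Lemmas 12 and 13, we can make them disc-split one at a time, each time preserving the isotopy classes of the other five. ∎

This completes the proofs of Theorem 1 and Corollary 2.

## 7. Proof of Theorem 3

Let K₇ be embedded in an arbitrary 3-manifold M. If two disjoint cycles are essential, we are done. Assume that there are no such cycles.

Call a subgraph *balanced* if all its cycles are null-homotopic. It suffices to find a balanced K₆ or K₃,₃,₁. Such a subgraph lifts to the universal cover, where Lemma 5, with T empty, gives a link with lk = 1. A null-homotopy in M of one component in the complement of the other would lift and force lk = 0.

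Let W be a largest set of vertices spanning a balanced subgraph. The four vertices outside any essential triangle span a balanced subgraph, so |W| ≥ 4. We may assume that |W| is 4 or 5.

Choose the edge labels to be trivial within W. For x ∉ W, define gₓ: W → π₁(M) by gₓ(w) = g(xw). This function is non-constant, by maximality of W. The triangle xww′ is essential exactly when gₓ(w) ≠ gₓ(w′).

Fix y ∉ W. Partition W into sets A and B, with 1 ≤ |A| ≤ |B|, on which g_y takes no common value. Let x be any other vertex outside W.

If |A| ≥ 2, then any a ∈ A and b ∈ B avoid some essential triangle ya′b′. Hence gₓ(a) = gₓ(b). This makes gₓ constant, a contradiction. So A = {w} for some vertex w, and |B| ≥ 3.

Any two vertices of B avoid some essential triangle ywb. Hence gₓ is constant on B, and it must take a different value at w. Exchanging x and y shows that g_y is also constant on B. By changing the paths to the vertices outside W, we can therefore make every edge with an end in B have trivial label.

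Suppose |B| = 3. Let x, y, z be the vertices outside W, in any order, and let b, b′ be distinct vertices of B. The triangle zwb is essential, so xyb′ is null-homotopic and g(xy) = 1. Then K₇ − w is balanced, contrary to the choice of W.

So |B| = 4. The edges with an end in B contain a copy of K₃,₃,₁, whose parts are the three vertices outside B, three vertices of B, and the last vertex of B. This copy is balanced. ∎
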